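\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\hdm}{\rho_{\mathrm H}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ar}[1]{\mathrm{ar}(#1)}
\newcommand{\av}[1]{\mathrm{av}_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Computing with Iterated Hyperspaces:\\ Binary Digits Suffice}
\author{Claude}
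\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a digit space, points are represented by infinite trees over a finite set of contractions. Spreen proved that the non-empty compact subsets of a digit space form a digit space again, provided that all digits are unary. His construction cannot be repeated. We remove the restriction: the hyperspace of a compact Hausdorff space $X$ can be made a digit space exactly if $X$ is metrisable and is locally connected or has infinitely many components. Binary digits always suffice, and every topological digit space satisfies the condition. An effective version extends Spreen's equivalence with Type-Two Theory of Effectivity to hyperspaces of all higher orders. Its proof includes a computable form of the Curtis--Schori theorem. We also answer Spreen's question whether weak hyperbolicity passes to the hyperspace.
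\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

The signed digit representation describes a point of $\II:=[-1,1]$ as an infinite composition of the maps $\av{a}(x):=(x+a)/2$, where $a\in\{-1,0,1\}$. Berger~\cite{be} obtained algorithms for this representation from co-inductive proofs. Berger and Spreen~\cite{bs} went on to \emph{digit spaces}, compact metric spaces that are covered by the ranges of finitely many contractions. They found that compact sets, unlike points, have to be represented by trees.

Spreen~\cite{sp} brought both cases into one framework by admitting digits with several arguments. He also introduced \emph{topological digit spaces}, in which contractivity is relaxed to weak hyperbolicity. His central results say that, under suitable effectivity conditions, trees of digits are computably equivalent to the Cauchy names of Type-Two Theory of Effectivity~\cite{wei}, and that the framework includes products as well as the hyperspace $\KKK(X)$ of non-empty compact sets.

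The hyperspace theorem, however, assumes that the digits of $X$ are unary, while those it produces on $\KKK(X)$ are not. So it can be applied only once. For $\KKK^2(X)=\KKK(\KKK(X))$, the paper~\cite{sp} resorts to a quotient in which families with the same union are identified. It also leaves open whether weak hyperbolicity is inherited by $\KKK(X)$, even for unary digits.

The purpose of the present paper is to overcome these limitations. We determine all compact Hausdorff spaces $X$ for which $\KKK(X)$ can be made a topological digit space. They are the metrisable ones that are locally connected or have infinitely many components, and for each of them \emph{binary contractions} can be used (Theorem~\ref{thm-top}). Hence topological digit spaces of arbitrary arity are closed under the hyperspace construction. Arity two is optimal for contractions, and in general the Hausdorff metric has to be replaced by an equivalent one (Proposition~\ref{pn-sharp}).

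Most of the work goes into the effective version (Theorem~\ref{thm-main}). Let $X$ be a computable topological digit space, of any arity, whose trees are equivalent to Cauchy names. Then every $\KKK^n(X)$ with $n\ge2$ is computably homeomorphic to a computable digit space with binary digits for which the same equivalence holds. This is true for $n=1$ as well if the digits of $X$ are unary or $X$ has finitely many components. For the connected case we show that a computable retract of the Hilbert cube which is homeomorphic to the cube is computably homeomorphic to it. This yields an effective form of the theorem of Curtis and Schori~\cite{cs}.

Subsequent work on digit spaces has dealt with Gray code for compact sets~\cite{sb}. Two talks of Spreen~\cite{sp23,sp25}, which we know only in part, address the hyperspace monad and higher-order compact sets from the viewpoint of program extraction. Our question is whether these spaces are themselves digit spaces in the sense of~\cite{sp}, and our algorithms are verified by classical reasoning. In fractal geometry, digit spaces with multi-ary digits are the attractors of the generalised iterated function systems of Miculescu and Mihail. These authors observed that the Hilbert cube is such an attractor (see~\cite[Section~1]{ms}), and Ma\'slanka and Strobin~\cite{ms} showed that every zero-dimensional compact metrisable space is one, up to homeomorphism. Together with~\cite{cs}, this gives non-effective digit structures on $\KKK(X)$ when $X$ is a Peano continuum or is zero-dimensional. To our knowledge, the general characterisation and the effective results are new.

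Section~\ref{sec-digit} fixes the terminology. Section~\ref{sec-can} treats Spreen's digits on the hyperspace and the limits of what can be achieved. Spaces with infinitely many components are handled in Section~\ref{sec-split}. Section~\ref{sec-cube} is devoted to the Hilbert cube, and Section~\ref{sec-lc} applies it to locally connected spaces. The two cases are combined in Section~\ref{sec-iter}. The Conclusion records what remains open.

\section{Digit spaces}\label{sec-digit}

All spaces are non-empty. Metrics are denoted by $\rho$. Products carry the maximum metric, sets of maps the supremum metric, and $\KKK(X)$ the Vietoris topology or the Hausdorff metric $\hdm$. A \emph{continuum} is a compact connected metric space.

We recall the notions of~\cite{sp}. Let $X$ be a compact Hausdorff space and $D$ a finite set of continuous maps $d\colon X^{\ar d}\to X$ with $\ar d\ge1$, the \emph{digits}. A \emph{$D$-tree} is an ordered tree labelled with digits in which every node with label $d$ has $\ar d$ children. Cutting a $D$-tree $T$ below depth $n$ leaves a finite tree $S=T^{(n)}$. Composing its digits gives a map $f_S$ from a power of $X$ to $X$. We call $\range(f_S)$ a \emph{cylinder of height $n$}.

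\begin{definition}
$(X,D)$ is a \emph{topological digit space} if the ranges of the digits cover $X$ and $(X,D)$ is \emph{weakly hyperbolic}, that is, $\bigcap_n\range(f_{T^{(n)}})$ consists of a single point $\val T$ for each $D$-tree $T$. It is a \emph{digit space} if, moreover, $X$ is a metric space and all digits are contractions. It is \emph{well-covering} if the interiors of the ranges of the digits cover $X$.
\end{definition}

A topological digit space is metrisable and is covered by the cylinders of each height. If $T$ has root $d$ and immediate subtrees $T_1,\dots,T_r$, then $\val T=d(\val{T_1},\dots,\val{T_r})$. See~\cite[Section~4]{sp}.

\begin{lemma}\label{lem-shrink}
In a topological digit space with a compatible metric, the largest diameter $\delta_n$ of a cylinder of height $n$ tends to $0$.
\end{lemma}
\begin{proof}
Otherwise K\"onig's Lemma gives $\eps>0$ and a $D$-tree whose cylinders all have diameter at least $\eps$. They are compact and nested, so their intersection has diameter at least $\eps$.
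\end{proof}

A \emph{computable metric space} comes with a dense sequence of \emph{basic elements} whose distances are uniformly computable. A \emph{Cauchy name} of $x$ is a sequence $(u_n)$ of basic elements with $\rho(x,u_n)<2^{-n}$. Computability of maps refers to Cauchy names. The space is \emph{computably compact} if it is compact and finite $2^{-n}$-nets of basic elements can be computed. An example is the Hilbert cube
\[
\HH:=\II^{\NN},\qquad \rho(x,y):=\|x-y\|:=\sup\nolimits_{j\ge0}2^{-j-1}|x_j-y_j|,
\]
whose basic elements are the rational sequences of finite support. It has diameter $1$.

The following facts are standard (cf.~\cite{dm,wei}). Finite products, hyperspaces and computable images of computably compact spaces are computably compact. Let $X$ be computably compact. Then $X$ embeds computably in $\HH$. Computable maps on $X$ have computable moduli of continuity, and computable bijections defined on $X$ have computable inverses. The spaces of continuous maps from $X$ to $\RR$ and to $\HH$ contain uniformly computable dense sequences. Finally, the extrema of a computable function $X\to\RR$ are computable, uniformly in the function.

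It is therefore semi-decidable whether a strict inequality between computable functions holds throughout $X$. In particular, it is semi-decidable whether finitely many open balls cover a closed ball. By a \emph{search} we mean running such tests in parallel on countably many candidates until one succeeds.

The clopen subsets of $X$ are the sets $\{x\mid\varphi(x)>0\}$, where $\varphi$ runs through those members of the dense sequence of real functions that satisfy $\min|\varphi|>0$. So they can be listed together with programs for their characteristic functions, and we always take them to be given by such programs. Emptiness of a clopen set is decidable. A non-empty clopen set is, uniformly, computably compact and a computable element of $\KKK(X)$.

\begin{definition}
A topological digit space $(X,D)$ is \emph{computable} if $X$ is computably compact and all digits are computable. It is \emph{adequate} if, in addition, an algorithm transforms every Cauchy name of a point $x$ into a $D$-tree $T$ with $\val T=x$.
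\end{definition}

The opposite translation always exists. Indeed, the $\delta_n$ are uniformly computable, and evaluating $f_{T^{(n)}}$ at basic elements approximates $\val T$ to within $\delta_n$. Thus adequacy means that the tree and Cauchy representations are computably equivalent.

The computable digit spaces of~\cite{sp} are computable in our sense, since contractivity bounds $\delta_n$ and so provides nets. Such a space is called \emph{decidable} if one can decide whether an open ball with basic centre and rational radius lies in the range of a given digit. It has \emph{approximable choice} if every digit has a computable right inverse on its range; we use this property in the form of~\cite[Proposition~5.15]{sp}. By~\cite[Theorem~5.16]{sp}, well-covering, decidability and approximable choice together imply adequacy. We need a more flexible criterion.

\begin{lemma}\label{lem-adequate}
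A computable topological digit space is adequate if from every Cauchy name of a point $x$ one can compute a digit $d$ and Cauchy names of points $y_i$ with $x=d(y_1,\dots,y_{\ar d})$.
\end{lemma}
\begin{proof}
Label the root with $d$ and repeat the procedure on the names of the $y_i$. Every cylinder of the resulting tree contains $x$.
\end{proof}

\begin{definition}
A computably compact space \emph{admits binary digits} if it is computably homeomorphic to an adequate, well-covering computable digit space whose digits are binary and have Lipschitz constant at most $1/2$.
\end{definition}

The trees of that digit space are then computably equivalent to the Cauchy names of the original space.

We close the section with a quantitative form of the familiar coding of a compact space by a finitely branching tree of balls. Set $r_k:=3\cdot2^{-k-1}$.

\begin{lemma}\label{lem-code}
Let $Z$ be computably compact of diameter at most $1$. Let $(b_k)$ be a computable sequence such that every closed ball of radius $r_k$ is a union of $b_k$ sets of diameter at most $2^{-k-1}$. Put $B_k:=\{1,\dots,b_k\}$ and $B:=\prod_{k\ge0}B_k$. Then there is a computable map $s\colon B\to Z$ with the following properties:
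\begin{enumerate}
\item If $\alpha$ and $\beta$ agree in their first $k$ places, then $\rho(s(\alpha),s(\beta))\le2^{3-k}$.
\item From a Cauchy name of $z$ one can compute some $\alpha$ with $s(\alpha)=z$.
\item For each $k$, the interiors of the sets $\{s(\alpha)\mid\alpha\text{ extends }w\}$, with $w$ of length $k$, cover $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
To each word $w\in\prod_{j<k}B_j$ we assign a basic element $z_w$. Write $O_w$ for the open ball of radius $r_k$ around it. For the empty word, $z_w$ is arbitrary and $O_w=Z$. Given $z_w$, search for basic elements $z_{wi}$, $i\in B_k$, such that $\rho(z_w,z_{wi})<2^{1-k}$ and the $O_{wi}$ cover the closed $r_k$-ball around $z_w$. To see that they exist, decompose this ball as in the hypothesis and take a basic element at distance less than $2^{-k-2}$ from each non-empty piece, with repetitions if necessary.

Let $s(\alpha)$ be the limit of the $z_w$ along the prefixes $w$ of $\alpha$. Then $\rho(s(\alpha),z_w)\le2^{2-k}$ for the prefix of length $k$, which gives~(1). If $z\in O_w$, we can search for $i$ with $z\in O_{wi}$. Repeating this produces an extension $\alpha$ of $w$ with $s(\alpha)=z$. This proves (2) and~(3).
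\end{proof}

A suitable sequence $(b_k)$ always exists: take the sizes of $2^{-k-2}$-nets.

\section{The canonical digits on the hyperspace}\label{sec-can}

For a set $D$ of unary digits, Spreen's set $\KKK(D)$ consists of the maps
\[
[d_1,\dots,d_r](K_1,\dots,K_r):=d_1[K_1]\cup\dots\cup d_r[K_r],
\]
where $r\ge1$ and $d_1,\dots,d_r\in D$ are distinct. We first settle the question raised in~\cite[Section~9]{sp}. The topological part is elementary, and could also be deduced from the remetrisation theorem in~\cite{bk}.

\begin{theorem}\label{thm-can}
Let $(X,D)$ be a topological digit space with unary digits. Then $(\KKK(X),\KKK(D))$ is a topological digit space. If $(X,D)$ is computable and adequate, so is $(\KKK(X),\KKK(D))$.
\end{theorem}
\begin{proof}
Each $K\in\KKK(X)$ is the union of the non-empty sets among the $d[d^{-1}[K]]$, so the ranges of the new digits cover $\KKK(X)$. For a finite $\KKK(D)$-tree $S$ of height $n$, induction shows that
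\[
f_S(K_1,\dots,K_N)=w_1[K_1]\cup\dots\cup w_N[K_N],
\]
where the $w_j$ are compositions of $n+1$ digits from $D$ that depend only on $S$. Each $w_j[X]$ has diameter at most $\delta_n$. Hence any two values of $f_S$ have Hausdorff distance at most $\delta_n$, and weak hyperbolicity follows from Lemma~\ref{lem-shrink}.

Now let $(X,D)$ be computable and adequate. The new digits are clearly computable. Rescale the metric and take $s\colon B\to X$ and the balls $O_w$ from the proof of Lemma~\ref{lem-code}. By adequacy there is a computable $g\colon B\to D^{\NN}$ with $\val{g(\alpha)}=s(\alpha)$.

Given a name of $K$, we compute sets $W_k$ of words of length $k$ such that the balls $O_w$ with $w\in W_k$ all meet $K$ and together cover $K$, and such that $W_k$ is the set of length-$k$ prefixes of $W_{k+1}$. These conditions are semi-decidable. The search for $W_{k+1}$ succeeds, because the set of all $wi$ with $w\in W_k$ and $O_{wi}\cap K\ne\emptyset$ qualifies. The sequences with all prefixes in $\bigcup_kW_k$ form a compact set $P$, of which we now have a name. Since $\hdm(s[P],K)\le 2^{2-k}+r_k$ for all $k$, we have $s[P]=K$.

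Thus we obtain a name of $E:=g[P]\in\KKK(D^\NN)$, and the set $\val E$ of values of its members is $K$. From a name of any such $E$ one can compute the first letters $d_1,\dots,d_r$ of its members, as well as names of the sets $E_i:=\{\beta\mid d_i\beta\in E\}$. Moreover, $\val E=[d_1,\dots,d_r](\val{E_1},\dots,\val{E_r})$. Iteration yields a $\KKK(D)$-tree all of whose cylinders contain $K$.
\end{proof}

This strengthens the equivalence of representations obtained in~\cite{bs} and~\cite[Section~9]{sp}, where contractions and the three effectivity conditions are assumed. Adequacy is the right invariant here. Contrary to~\cite[Proposition~9.10]{sp}, approximable choice is not inherited by $\KKK(D)$.

\begin{example}\label{ex-choice}
Consider the signed digits on $\II$. For $|t|\le1/2$, the set $K_t:=\{-1,t,1\}$ is interior to the range of $[\av{-1},\av1]$. A continuous right inverse would give a decomposition $K_t=L_t\cup R_t$, continuous in $t$, with $L_t\subseteq[-1,0]$ and $R_t\subseteq[0,1]$. Then $L_t=\{-1,t\}$ for $t<0$ and $L_t=\{-1\}$ for $t>0$, which contradicts continuity at $0$.
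\end{example}

The next result shows what any general hyperspace theorem has to allow for. The dimension argument in its first part is well known (cf.~\cite{ms}).

\begin{proposition}\label{pn-sharp}
\begin{enumerate}
\item $\KKK(\II)$ is not homeomorphic to a digit space with unary digits.
\item With the Hausdorff metric, $\KKK^2(\II)$ is not a digit space, whatever the arities of the digits.
\end{enumerate}
\end{proposition}
\begin{proof}
In a digit space, $\delta_n\le Mq^{n+1}$ for some $M$ and some $q<1$.

(1) With unary digits there are at most $|D|^{n+1}$ cylinders of height $n$. So the Hausdorff dimension, and with it the topological dimension, is finite. But $\KKK(\II)$ contains cubes of every dimension.

(2) If all arities are at most $a$, where $a\ge2$, there are at most $(|D|+1)^{a^{n+1}}$ cylinders of height $n$. Taking $n=O(\log m)$, we cover the space by $2^{m^{O(1)}}$ sets of diameter less than $1/m$. But $\KKK^2(\{1/m,2/m,\dots,1\})$ consists of $2^{2^m-1}-1$ points with mutual distances at least $1/m$.
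\end{proof}

\section{Spaces with infinitely many components}\label{sec-split}

The idea in this section is to store the code of a point in a copy of Cantor space inside the space itself. One argument of a digit has too little room for this code, but two arguments have enough.

\begin{proposition}\label{pn-cantor}
Let $Z$ be computably compact. Suppose there are computable maps $p\colon Z\to\{0,1\}^\NN$ and $e\colon\{0,1\}^\NN\to Z$ with $p\circ e=\id$. Then $Z$ admits binary digits.
\end{proposition}
\begin{proof}
By grouping bits, identify Cantor space with $C:=\prod_{k\ge0}A_k$, where $|A_k|=8^{k+9}$. For $a\ne a'$ in $C$ let $\rho_C(a,a'):=2^{-k}$, where $k$ is the least index at which they differ. Fix a computable embedding $\iota\colon Z\to\HH$ and give $Z$ the metric
\[
\rho'(z,z'):=\max\{\rho_C(p(z),p(z')),\ \|\iota(z)-\iota(z')\|\}.
\]
This metric is computable and bounded by $1$. The identity from $Z$ to $(Z,\rho')$ is computable, and hence a computable homeomorphism.

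Consider a closed $\rho'$-ball of radius $r_k$. Since $r_k<2^{1-k}$, the coordinates $p(z)_j$ with $j<k$ are constant on it. Each number $2^{-j-1}\iota(z)_j$ stays in an interval of length $6\cdot2^{-k-1}$. For $j\le k$, cut this interval into six equal parts. Now divide the ball according to these parts and to the value of $p(z)_k$. The pieces have diameter at most $2^{-k-1}$, and their number is at most
\[
6^{k+1}\cdot8^{k+9}\le b_k:=8^{2k+10}.
\]
Let $s$ be the map that Lemma~\ref{lem-code} provides for $\rho'$ and these $b_k$.

As $b_{k+4}=|A_k|^2$, there are uniformly computable bijections $g_k\colon A_k\times A_k\to B_{k+4}$. For each of the finitely many words $w\in B_0\times\dots\times B_3$ define a computable digit by
\[
d_w(z,z'):=s\bigl(w,\ g_0(p(z)_0,p(z')_0),\ g_1(p(z)_1,p(z')_1),\ \dots\bigr).
\]
Take two argument pairs at distance $t$. If their images under $p\times p$ coincide, so do the values of $d_w$. Otherwise let $k$ be the least index at which these images differ. Then $2^{-k}\le t$, and the two arguments of $s$ agree in their first $k+4$ places. By Lemma~\ref{lem-code}(1), the values have distance at most $2^{-k-1}\le t/2$.

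Any sequence $\alpha\in B$ can be decoded into a word $w$ of length $4$ and two elements $a,a'\in C$, by inverting the $g_k$. Then $s(\alpha)=d_w(e(a),e(a'))$. So Lemma~\ref{lem-code}(3) shows that the digits are well-covering, and Lemmas~\ref{lem-code}(2) and~\ref{lem-adequate} give adequacy.
\end{proof}

\begin{definition}
A computably compact space \emph{splits effectively} if it has a computable infinite sequence of pairwise disjoint non-empty clopen subsets.
\end{definition}

\begin{theorem}\label{thm-split}
If $X$ splits effectively, then $\KKK(X)$ admits binary digits.
\end{theorem}
\begin{proof}
Since $\KKK(X)$ is compact, every tail of the given sequence contains two members that are as close as we like. So we can search for pairwise different members $V_0,V_0',V_1,V_1',\dots$ with $\hdm(V_n,V_n')<2^{-n}$. Let $p(K)_n$ be the maximum on $K$ of the characteristic function of $V_n$, and set
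\[
e(a):=X\setminus\bigcup\{V_n\mid a_n=0\}.
\]
The set $e(a)$ is compact and contains every $V_n'$. The map $p$ is computable, and $p(e(a))=a$.

It remains to compute $e(a)$. It is contained in the clopen set $X\setminus\bigcup\{V_i\mid i<n,\ a_i=0\}$. A point of this set outside $e(a)$ belongs to some $V_i$ with $i\ge n$, and so lies within $2^{-n}$ of $V_i'\subseteq e(a)$. Hence the clopen set approximates $e(a)$ to within $2^{-n}$. Now apply Proposition~\ref{pn-cantor}.
\end{proof}

\section{Computable copies of the Hilbert cube}\label{sec-cube}

A connected space has no Cantor retract, so another method is needed for hyperspaces of continua. By a \emph{compact absolute retract} we mean a space homeomorphic to a retract of $\HH$. A \emph{computable absolute retract} is a space computably homeomorphic to the range of a computable retraction of $\HH$. We rely on four classical theorems.

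\begin{itemize}
\item[(T1)] If $A$ is a compact absolute retract, then $A\times\HH$ is homeomorphic to $\HH$ (Edwards; see~\cite{ch}).
\item[(T2)] A continuous surjection with contractible fibres between two copies of $\HH$ is a uniform limit of homeomorphisms (a case of Chapman's cell-like approximation theorem~\cite{ch}).
\item[(T3)] Every homeomorphism of $\HH$ onto itself is isotopic to the identity (Wong~\cite{wo}).
\item[(T4)] If $A_0\subseteq A$ and $A'$ are compact absolute retracts and $f\colon A_0\to A'$ is continuous, then the adjunction space $A\cup_fA'$ is a compact absolute retract (Borsuk and Whitehead; see~\cite[Chapter~VI]{hu}).
\end{itemize}

No effective versions of them are required. They serve to justify a semi-decidable test which guarantees that a given map is close to a homeomorphism. The test is in the spirit of Ferry's $\alpha$-approximation theorem~\cite{fe}, but comes with an explicit error bound. Its proof uses the mapping cylinder collapses of simple homotopy theory.

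For compact absolute retracts $A,A'$ and continuous maps $f\colon A\to\HH$ and $f'\colon A'\to\HH$, put
\[
\Delta(f,f'):=\inf\nolimits_h\|f\circ\pr-f'\circ\pr\circ h\|.
\]
Here $h$ ranges over the homeomorphisms $A\times\HH\to A'\times\HH$, and $\pr$ is the first projection. Then $\Delta$ is symmetric and satisfies the triangle inequality. If $c\colon A\to A'$ is a continuous surjection with contractible fibres, then (T1) and (T2), applied to $c\times\id$, give
\begin{equation}\label{eq-ce}
\Delta(f,f')\le\|f-f'\circ c\|.
\end{equation}

\begin{definition}
A sequence $f_0,\dots,f_m\colon A\to\HH$ of continuous maps, $m\ge1$, is an \emph{$\eps$-chain} if for each $i<m$ there is a continuous map $U_i\colon A\times[0,1]\to A$ such that, for all $x$ and $t$, we have $U_i(x,0)=x$ and
\begin{align}
\|f_{i+1}(U_i(x,t))-f_i(x)\|&<\eps,\label{eq-chain1}\\
\|f_{i+1}(U_i(x,1))-f_i(x)\|&<\eps/m.\label{eq-chain2}
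\end{align}
\end{definition}

The point of the next lemma is that its bound does not depend on $m$.

\begin{lemma}\label{lem-chain}
Let $A$ be a compact absolute retract. If both $f_0,\dots,f_m$ and $f_m,\dots,f_0$ are $\eps$-chains, then $\Delta(f_0,f_m)\le6\eps$.
\end{lemma}
\begin{proof}
Define $F\colon A\times[0,m]\to\HH$ by $F(x,i+t):=(1-t)f_i(x)+tf_{i+1}(x)$ for $i<m$ and $0\le t\le1$. We show that the first chain yields $\Delta(F,f_m)\le3\eps$. Reflecting $[0,m]$, the second chain then yields $\Delta(F,f_0)\le3\eps$, and the lemma follows.

Let $P$ be the triangle $\{(s,t)\mid0\le t\le s\le1\}$, and call its edge $s=1$ the \emph{base}. By downward recursion we define spaces $W_m\subseteq\dots\subseteq W_0$ and embeddings $j_i\colon A\to W_i$. Let $W_m:=A$ and $j_m:=\id$. For $i<m$, obtain $W_i$ from $W_{i+1}$ by attaching a copy of $A\times P$, with points written $(x,s,t)_i$, along the identifications
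\[
(x,1,t)_i\sim j_{i+1}(U_i(x,t)).
\]
Set $j_i(x):=(x,0,0)_i$. By (T4), each $W_i$ is a compact absolute retract. We collapse $W_0$ in two ways.

First, let $c_i\colon W_i\to W_{i+1}$ be the identity on $W_{i+1}$ and
\[
c_i((x,s,t)_i):=j_{i+1}(U_i(x,t+1-s)).
\]
This respects the identifications. Fibres over points outside $j_{i+1}[A]$ are singletons. The fibre over $j_{i+1}(y)$ is contracted to this point by moving $(s,t)$ linearly to $(1,t+1-s)$. This motion preserves $t-s$ and fixes the base, so it stays in the fibre and is well defined on $W_i$. With $c:=c_{m-1}\circ\dots\circ c_0$, repeated use of~\eqref{eq-ce} gives $\Delta(f_m\circ c,f_m)=0$.

Second, define $\pi\colon W_0\to A\times[0,m]$ by $\pi(y):=(y,m)$ on $W_m$ and
\[
\pi((x,s,t)_i):=\begin{cases}(x,\ i+s+t)&\text{if }s+t\le1,\\(U_i(x,s+t-1),\ i+1)&\text{if }s+t\ge1.\end{cases}
\]
Since $\pi(j_i(y))=(y,i)$, this also respects the identifications. It is continuous and onto. The fibre over $(y,\tau)$ is a point if $\tau=0$, and a segment if $\tau$ is not an integer. The fibre over $(y,i+1)$ consists of the points $(x,s,t)_i$ with $s+t\ge1$ and $U_i(x,s+t-1)=y$. It is contracted to $j_{i+1}(y)$ by moving $(s,t)$ linearly to $(1,s+t-1)$. Hence $\Delta(F\circ\pi,F)=0$.

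It remains to compare $F\circ\pi$ with $f_m\circ c$. They agree on $W_m$. Let $w=(x,s,t)_i$. Then $F(\pi(w))$ is a convex combination of $f_i(x)$ and $f_{i+1}(U_i(x,0))$, or else it equals $f_{i+1}(U_i(x,s+t-1))$. By~\eqref{eq-chain1}, it lies within $\eps$ of $f_i(x)$. So does $f_{i+1}(y)$, where $y:=U_i(x,t+1-s)$. The point $c(w)$ is obtained from $y$ by applying $U_{i+1}(\cdot,1),\dots,U_{m-1}(\cdot,1)$ in turn. By~\eqref{eq-chain2}, $f_m(c(w))$ therefore lies within $\eps$ of $f_{i+1}(y)$. Altogether,
\[
\Delta(F,f_m)=\Delta(F\circ\pi,f_m\circ c)\le\|F\circ\pi-f_m\circ c\|\le3\eps.\qedhere
\]
\end{proof}

For computably compact spaces $A$ and $B$, let $\mathcal H(A,B)$ be the set of homeomorphisms from $A$ onto $B$.

\begin{definition}
$\mathcal H(A,B)$ is \emph{overt} if one can effectively list pairs $(f,\eps)$, each consisting of a program for a map $f\colon A\to B$ and a number $\eps\in\QQ_+$, such that:
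\begin{enumerate}
\item If $(f,\eps)$ is listed, then $\rho(f,h)<\eps$ for some $h\in\mathcal H(A,B)$.
\item For every $\eps\in\QQ_+$, every $h\in\mathcal H(A,B)$ is a uniform limit of maps $f$ for which $(f,\eps)$ is listed.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pn-overt}
If $A$ is a computable absolute retract homeomorphic to $\HH$, then $\mathcal H(A,A)$ is overt.
\end{proposition}
\begin{proof}
We may assume that $A\subseteq\HH$ and that $r\colon\HH\to A$ is a computable retraction. Composing a computable dense sequence of maps $A\to\HH$ with $r$ gives a computable dense sequence of maps $A\to A$. Next, let $\varphi$ run through a computable dense sequence of maps $A\times[0,1]\to\HH$, and let $\kappa$ denote coordinatewise truncation to $\II$. Then the maps
\[
U(x,t):=r\bigl(\kappa(x+\varphi(x,t)-\varphi(x,0))\bigr)
\]
start at the identity and are dense among the homotopies of $A$ that do so.

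Run through all $\eps\in\QQ_+$, all sequences $f_0=\id,f_1,\dots,f_m$ with $f_1,\dots,f_m$ from the first dense sequence, and all choices of $2m$ homotopies from the second. It is semi-decidable whether the homotopies witness that $f_0,\dots,f_m$ and its reverse are $\eps$-chains. If they do, list $(f_m,7\eps)$.

(1) By Lemma~\ref{lem-chain}, there is a homeomorphism $h$ of $A\times\HH$ with $\|f_m\circ\pr-\pr\circ h\|<7\eps$. By (T2), $\pr$ can be approximated by a homeomorphism $k\colon A\times\HH\to A$ so closely that $\|f_m\circ k-k\circ h\|<7\eps$. Then $\|f_m-k\circ h\circ k^{-1}\|<7\eps$.

(2) Let $h\in\mathcal H(A,A)$ and $\eps\in\QQ_+$. By (T3) there is an isotopy $(h_t)$ with $h_0=\id$ and $h_1=h$. Choose $m$ such that $\|h_s-h_t\|<\eps$ whenever $|s-t|\le1/m$. The maps $f_i:=h_{i/m}$ form an $\eps$-chain, as is witnessed by
\[
U_i(x,t):=h_{(i+1)/m}^{-1}\bigl(h_{(i+1-t)/m}(x)\bigr).
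\]
Here the left-hand side of~\eqref{eq-chain2} even vanishes. The reverse sequence is an $\eps$-chain for the same reason. By compactness, the strict inequalities survive when $f_1,\dots,f_m$ and the homotopies are replaced by sufficiently good approximations from the dense sequences. So $(f,7\eps)$ is listed for maps $f$ arbitrarily close to $h$.
\end{proof}

The next lemma is an effective form of the usual Baire category construction of homeomorphisms.

\begin{lemma}\label{lem-baire}
If $\mathcal H(A,B)$ is non-empty and overt, it has a computable member.
\end{lemma}
\begin{proof}
Search successively for listed pairs $(g_n,\eps_n)$ such that $\eps_n<2^{-n}$,
\[
\rho(g_n(x),g_n(y))>2\eps_n\quad\text{whenever }\rho(x,y)\ge2^{-n},
\]
and, if $n>0$, $\rho(g_n,g_{n-1})+\eps_n<\eps_{n-1}$. These conditions are semi-decidable. The displayed one says that $\max\{2^{-n}-\rho(x,y),\ \rho(g_n(x),g_n(y))-2\eps_n\}$ is positive on $A\times A$.

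To see that the search succeeds, take a homeomorphism $h$, with $\rho(h,g_{n-1})<\eps_{n-1}$ if $n>0$. For small $\eps_n$, the conditions hold with $h$ in place of $g_n$. So they hold for every $g_n$ close enough to $h$, and some such pair is listed.

The $g_n$ converge to a computable map $g$ with $\rho(g,g_n)\le\eps_n$. By the displayed condition, $g$ is injective. As a uniform limit of homeomorphisms between compact spaces, it is onto.
\end{proof}

\begin{theorem}\label{thm-cube}
Every computable absolute retract $Z$ that is homeomorphic to $\HH$ is computably homeomorphic to $\HH$.
\end{theorem}
\begin{proof}
Since $\HH\times\HH$ is computably homeomorphic to $\HH$, Proposition~\ref{pn-overt} applies to $A:=Z\times\HH$. Let $B$ be either factor and $\pi\colon A\to B$ the projection. By (T2), $\pi$ is a uniform limit of homeomorphisms $k_n$. Hence $\pi\circ h$ is a limit of homeomorphisms for every $h\in\mathcal H(A,A)$. Conversely, every $k\in\mathcal H(A,B)$ is the limit of the maps $\pi\circ(k_n^{-1}\circ k)$, which are of this form.

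Let $\zeta\colon\QQ_+\to\QQ_+$ be a computable modulus of continuity of $\pi$. List $(\pi\circ f,\eps)$ whenever $(f,\zeta(\eps))$ is listed for $\mathcal H(A,A)$. By the two observations just made, this shows that $\mathcal H(A,B)$ is overt. Lemma~\ref{lem-baire} now makes $A$ computably homeomorphic to both $Z$ and $\HH$.
\end{proof}

\section{Locally connected spaces}\label{sec-lc}

To apply Theorem~\ref{thm-cube}, we need an effective form of Wojdys\l awski's theorem~\cite{wj} that the hyperspace of a locally connected continuum is an absolute retract.

\begin{definition}
A function $\mu\colon\NN\to\NN$ is a \emph{connectivity modulus} of a compact metric space if any two points at distance less than $2^{-\mu(n)}$ lie in a subcontinuum of diameter at most $2^{-n}$. A computably compact space is \emph{effectively locally connected} if it has a computable connectivity modulus.
\end{definition}

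A compact metric space has a connectivity modulus exactly if it is locally connected. Its components are then open and finite in number. Effective local connectedness is preserved by finite products and by computable homeomorphisms. We recall from~\cite{mi} that $\KKK(X)$ is connected exactly if $X$ is, and that the union of a subcontinuum of $\KKK(X)$ with a connected member is a continuum.

\begin{lemma}\label{lem-mod}
A connectivity modulus of $X$ is also one of $\KKK(X)$. If $\mu$ is a connectivity modulus of $\KKK(X)$, then $n\mapsto\mu(n+1)$ is one of $X$.
\end{lemma}
\begin{proof}
Let $\mu$ be a modulus of $X$ and $\hdm(K,L)<2^{-\mu(n)}$. If $K$ and $L$ are finite, write them, with repetitions, as $\{x_1,\dots,x_N\}$ and $\{y_1,\dots,y_N\}$, where $\rho(x_i,y_i)<2^{-\mu(n)}$. Choose continua $C_i\ni x_i,y_i$ of diameter at most $2^{-n}$. The sets $\{z_1,\dots,z_N\}$ with $z_i\in C_i$ form a continuum of diameter at most $2^{-n}$ that contains $K$ and $L$. In general, approximate $K$ and $L$ by finite sets and take the limit in $\KKK^2(X)$ of a subsequence of the resulting continua.

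For the second statement, join $\{x\}$ and $\{y\}$ by a continuum of diameter at most $2^{-n-1}$ and take its union. All points of the union lie within $2^{-n-1}$ of $x$.
\end{proof}

\begin{lemma}\label{lem-ext}
Let $Z$ be a connected, effectively locally connected space, computably embedded in $\HH$. Then there is a computable map $S\colon\HH\to\KKK(Z)$ with $S(z)=\{z\}$ for all $z\in Z$.
\end{lemma}
\begin{proof}
Give $Z$ the metric of $\HH$, and let $\mu$ be a computable connectivity modulus.

We first construct paths by the standard method of refining chains (cf.~\cite{dmn}). Let $u,v$ be basic elements of $Z$ with $\|u-v\|<2^{-\mu(n)}$. They lie in a continuum of diameter at most $2^{-n}$. So a search finds a chain of basic elements from $u$ to $v$ that has at least two steps, each shorter than $2^{-\mu(n+1)}$, and stays at distance less than $2^{1-n}$ from $u$. Assign equidistant parameters in $[0,1]$ to its members. Treat each step in the same way, with $n+1$ in place of $n$, and continue. All points ever inserted into a step treated with the index $l$ lie within $2^{2-l}$ of its starting point. Hence we obtain a computable path from $u$ to $v$ that stays within $2^{2-n}$ of $u$.

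Since $Z$ is connected, arbitrary basic elements are joined by a chain with steps shorter than $2^{-\mu(0)}$, and thus by a computable path. Consequently there is a computable non-increasing null sequence $(\eps_k)$ with the following property: from $k$ and basic elements $u,v$ with $\|u-v\|<28\cdot2^{-k}$, one can compute a path from $u$ to $v$ that stays within $\eps_k$ of $u$.

For each $k\ge0$ compute a finite $2^{-k}$-net $N_k$ of basic elements of $Z$. By running along such paths and back, compute for each $u\in N_k$ a path $\gamma_{k,u}\colon[0,1]\to Z$ that starts at $u$, stays within $\eps_k$ of $u$, and visits every $v\in N_l$ with $|k-l|\le3$ and $\|u-v\|\le27\cdot2^{-k}$. The gap between $27$ and $28$ makes exact comparisons unnecessary.

For $q\in\HH$ let $\delta(q)$ be its distance from $Z$, and set
\[
\lambda_{k,u}(q):=\min\{1,\ 2^{k+2}\delta(q)-1,\ 3-2^k\|q-u\|\}.
\]
These functions are uniformly computable. Call the pair $(k,u)$ \emph{active} at $q$ if $\lambda_{k,u}(q)\ge0$, and \emph{full} if $\lambda_{k,u}(q)=1$. An active pair satisfies
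\begin{equation}\label{eq-active}
2^{-k-2}\le\delta(q)\le\|q-u\|\le3\cdot2^{-k}.
\end{equation}
If $q\notin Z$, a full pair exists: choose $k$ with $2^{-k-1}\le\delta(q)\le2^{-k}$, and $u\in N_k$ with $\|q-u\|\le2^{1-k}$. If $(k,u)$ and $(l,v)$ are both active, then~\eqref{eq-active} gives $|k-l|\le3$ and $\|u-v\|\le27\cdot2^{-k}$, so $\gamma_{k,u}$ visits $v$. Define $S(q):=\{q\}$ for $q\in Z$, and otherwise
\[
S(q):=\{\gamma_{k,u}(t)\mid(k,u)\text{ is active at }q,\ 0\le t\le\lambda_{k,u}(q)\}.
\]

We show how to compute $S(q)$ to within $2\eta$, for given $\eta\in\QQ_+$. Find $n$ with $3\cdot2^{-n}+\eps_n<\eta$, and test in parallel whether $\delta(q)<2^{-n-2}$ and whether $\delta(q)>0$.

If the first test succeeds, every active pair has $k\ge n$, so $S(q)$ lies within $\eta$ of $q$. Output $\{z\}$ for a basic element $z$ of $Z$ with $\|q-z\|<\eta$.

If the second test succeeds, \eqref{eq-active} yields a finite list that contains all active pairs. Compute a rational $\theta\in(0,1/2)$ such that each of their paths varies by less than $\eta$ on parameter intervals of length $2\theta$. Compute rationals $\ell_{k,u}\le1$ with $|\ell_{k,u}-\lambda_{k,u}(q)|<\theta$. Keep the pairs with $\ell_{k,u}>\theta$, and output the union of the corresponding sets $\gamma_{k,u}[[0,\ell_{k,u}]]$, which is a computable element of $\KKK(Z)$. Every kept pair is active, and its contribution is correct to within $\eta$. Every full pair is kept. If an active pair $(l,v)$ is dropped, then $\lambda_{l,v}(q)<2\theta$, so its contribution to $S(q)$ lies within $\eta$ of $v$. But $v$ lies on the path of a full pair, and hence within $\eta$ of the output. The error is therefore at most $2\eta$.
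\end{proof}

Curtis and Schori~\cite{cs} proved that $\KKK(X)$ is homeomorphic to $\HH$ for every locally connected continuum $X$ with more than one point. We can now give the effective counterpart.

\begin{theorem}\label{thm-cs}
Let $X$ be computably compact. Then $\KKK(X)$ is computably homeomorphic to $\HH$ if, and only if, $X$ is connected, is effectively locally connected and has more than one point.
\end{theorem}
\begin{proof}
The conditions are necessary by Lemma~\ref{lem-mod}, since $\HH$ satisfies them. Conversely, assume that they hold. By Lemma~\ref{lem-mod} we may apply Lemma~\ref{lem-ext} to a computable copy of $Z:=\KKK(X)$ in $\HH$. The union map $\KKK(Z)\to Z$ is computable, as it is $1$-Lipschitz and acts computably on basic elements. Its composition with $S$ is a computable retraction of $\HH$ onto $Z$. By~\cite{cs}, $Z$ is homeomorphic to $\HH$. So Theorem~\ref{thm-cube} applies.
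\end{proof}

The digits in the next proof are a signed variant of those of Miculescu and Mihail for the Hilbert cube (see~\cite[Section~1]{ms}).

\begin{theorem}\label{thm-lc}
If $X$ is effectively locally connected, then $\KKK(X)$ admits binary digits. Moreover, the digit space can be chosen to be decidable and to have approximable choice.
\end{theorem}
\begin{proof}
The components $X_1,\dots,X_m$ of $X$ are clopen. Hence they are computably compact and effectively locally connected. Taking unions gives a computable bijection from the disjoint sum of the spaces $\prod_{j\in J}\KKK(X_j)$, for $\emptyset\ne J\subseteq\{1,\dots,m\}$, onto $\KKK(X)$. By Theorem~\ref{thm-cs}, $\KKK(X)$ is thus computably homeomorphic to a finite disjoint sum $Z$ of points and copies of $\HH$. Let points in different summands have distance $1$.

Let $p\colon Z\to\HH$ be the identity on each cube and $0$ on the isolated points. It is $1$-Lipschitz. For each isolated point take the constant binary digit with that value. For each cube and each $a\in\{-1,0,1\}$ take the digit
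\[
d_a(z,z'):=(\av a(p(z)_0),\ p(z')_0,\ p(z')_1,\ \dots)
\]
with values in that cube. All digits are computable and have Lipschitz constant at most $1/2$.

The range of $d_a$ consists of the points $x$ of the cube with $|x_0-a/2|\le1/2$. On it,
\[
x\mapsto\bigl((2x_0-a,0,0,\dots),\ (x_1,x_2,\dots)\bigr)
\]
is a computable right inverse. The interiors of the three ranges are given by the semi-decidable conditions $x_0<0$, $|x_0|<1/2$ and $x_0>0$. So the space is well-covering, and it is adequate by Lemma~\ref{lem-adequate}.

Finally, an open ball with basic centre $u$ and radius $\theta>1$ is all of $Z$. If $\theta\le1$, it lies in one summand. When that summand is a cube, the coordinates $x_0$ of the points of the ball fill $\II\cap(u_0-2\theta,u_0+2\theta)$. Hence inclusion in the range of a digit is decided by comparing rationals.
\end{proof}

In particular, $\KKK(\II)$ has a digit structure with approximable choice, although by Example~\ref{ex-choice} the canonical one lacks it.

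\section{Iterated hyperspaces}\label{sec-iter}

Call a computably compact space \emph{tame} if it is effectively locally connected or splits effectively. By Theorems~\ref{thm-split} and~\ref{thm-lc}, the hyperspace of a tame space admits binary digits. It remains to derive tameness from a digit structure.

\begin{lemma}\label{lem-finite}
Let $(X,D)$ be a topological digit space with finitely many components. Then $X$ is locally connected. If $(X,D)$ is computable and adequate, then $X$ is effectively locally connected.
\end{lemma}
\begin{proof}
The first statement follows as in Hata~\cite{ha}. Every cylinder is a finite union of continua, since it is a continuous image of a power of $X$. So $X$ is a finite union of continua of diameter at most $\delta_k$. Sufficiently close points lie in two of these that intersect, and hence in a continuum of diameter at most $2\delta_k$. Now use Lemma~\ref{lem-shrink}.

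For the second statement, fix $k_0$ such that every cylinder of height $k_0$ lies in one component. Given $n$, compute $k$ with $\delta_k<2^{-n}$, and put $l:=k+1+k_0$. List the finite sequences $\sigma=(u_0,\dots,u_j)$ of basic elements on which the translation algorithm produces a tree up to depth $l$ without reading further. Set
\[
\varphi_\sigma(x):=\min\nolimits_{i\le j}\,(2^{-i}-\rho(x,u_i)).
\]
This function is $1$-Lipschitz, and it is positive exactly at the points that have a Cauchy name beginning with $\sigma$. At every point some $\varphi_\sigma$ is positive. By compactness, we can search for finitely many listed sequences $\sigma$ and a number $\mu(n)$ with $\max_\sigma\varphi_\sigma>2^{-\mu(n)}$ throughout $X$.

If $\rho(x,x')<2^{-\mu(n)}$, some $\varphi_\sigma$ is positive at both points. So $x=\val T$ and $x'=\val{T'}$ for trees that agree up to depth $l$. With $S:=T^{(k)}$ we get $x=f_S(y_1,\dots,y_N)$ and $x'=f_S(y_1',\dots,y_N')$, where $y_i$ and $y_i'$ are the values of corresponding subtrees at depth $k+1$. These two values share a cylinder of height $k_0$, and hence a component $C_i$. Thus $f_S[C_1\times\dots\times C_N]$ is a continuum of diameter less than $2^{-n}$ that contains $x$ and $x'$.
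\end{proof}

\begin{lemma}\label{lem-infinite}
Let $X$ be computably compact with infinitely many components.
\begin{enumerate}
\item $X\times X$ and $\KKK(X)$ split effectively.
\item If $(X,D)$ is a computable topological digit space with unary digits, then $X$ itself splits effectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the quotient space of the components of $X$. It is infinite, compact, metrisable and zero-dimensional, and we identify its clopen sets with those of $X$.

(1) Start with the partition $\{X\}$. At stage $n$, search for a member of the current partition and a division of it into two non-empty clopen sets $P_n$ and $P_n'$, and refine the partition accordingly. The search succeeds because $Y$ is infinite. For $m>n$, the set $P_m\cup P_m'$ does not meet both $P_n$ and $P_n'$. Hence the clopen sets $P_n\times P_n'$ are pairwise disjoint, and so are the clopen sets
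\[
\{K\in\KKK(X)\mid K\subseteq P_n\cup P_n',\ K\cap P_n\ne\emptyset,\ K\cap P_n'\ne\emptyset\}.
\]

(2) The digits induce continuous maps of $Y$ whose ranges cover $Y$. Every non-isolated $y\in Y$ has the form $d(y')$ with $d\in D$ and $y'$ non-isolated. To see this, take a sequence of distinct points converging to $y$ that lie in the range of a single digit $d$, and let $y'$ be an accumulation point of a sequence of preimages. So there are non-isolated points $y_0,y_1,\dots$ and digits $d_0,d_1,\dots$ with $y_i=d_i(y_{i+1})$. They need not be computable.

Call a clopen set $U$ \emph{$n$-sparse} if $U\cap w^{-1}[U]=\emptyset$ for every composition $w$ of at least one and at most $n$ digits. This property is decidable. If $U$ is $n$-sparse, any two indices $i$ with $y_i\in U$ differ by more than $n$. So these indices have upper density at most $1/n$.

At stage $k$, search for a non-empty $2^{k+1}$-sparse clopen set $U_k$ inside $R:=Y\setminus\bigcup_{j<k}U_j$. We show that one exists. Since $\sum_{j<k}2^{-j-1}<1$, the clopen set $R$ contains some $y_i$, and is therefore infinite. Each composition $w$ of digits fixes at most one point of $Y$, because a component $C$ with $w[C]\subseteq C$ contains the unique point of $\bigcap_nw^n[X]$. Hence some point of $R$ is moved by all compositions of between $1$ and $2^{k+1}$ digits. A sufficiently small clopen neighbourhood of it is as required.
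\end{proof}

\begin{lemma}\label{lem-tame}
Finite products and hyperspaces of tame spaces are tame.
\end{lemma}
\begin{proof}
A product splits effectively as soon as one factor does. Otherwise all factors are effectively locally connected, and so is the product. For hyperspaces, use Lemma~\ref{lem-mod} or Lemma~\ref{lem-infinite}(1).
\end{proof}

We have now reached the effective main result.

\begin{theorem}\label{thm-main}
Let $(X,D)$ be an adequate computable topological digit space with digits of any arity.
\begin{enumerate}
\item $\KKK^n(X^m)$ admits binary digits for all $n,m\ge1$ with $(n,m)\ne(1,1)$.
\item If all digits are unary, or $X$ has finitely many components, then $\KKK(X)$ admits binary digits too. More generally, so does $\KKK(Z)$ for every $Z$ built from such spaces by finite products and hyperspaces, in any order.
\item If $X$ has finitely many components, the digit spaces for all $\KKK^n(X^m)$ with $n,m\ge1$ can be chosen to be decidable and to have approximable choice.
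\end{enumerate}
\end{theorem}
\begin{proof}
If $X$ has finitely many components, then every $\KKK^{n-1}(X^m)$ is effectively locally connected, by Lemmas~\ref{lem-finite} and~\ref{lem-mod}. Theorem~\ref{thm-lc} gives~(3), and also (1) in this case. If $X$ has infinitely many components, then $\KKK(X)$ and all $X^m$ with $m\ge2$ split effectively, by Lemma~\ref{lem-infinite}(1). By Lemma~\ref{lem-tame}, $\KKK^{n-1}(X^m)$ is then tame unless $n=m=1$, which completes~(1). The spaces in~(2) are tame by Lemmas~\ref{lem-finite}, \ref{lem-infinite}(2) and~\ref{lem-tame}.
\end{proof}

The theorem applies in particular to all spaces that satisfy the hypotheses of~\cite[Theorem~5.16]{sp}. Every computable operation between the resulting spaces is realised by an algorithm on binary trees with finitely many labels. In the situation of~(2), for example, this holds for the union map $\KKK^{n+1}(X)\to\KKK^n(X)$ at every level $n\ge1$. Each input tree denotes a single family of sets, and no quotient is taken.

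Dropping the computability requirements gives a complete classification.

\begin{theorem}\label{thm-top}
For a compact Hausdorff space $X$ the following statements are equivalent:
\begin{enumerate}
\item $\KKK(X)$ is a topological digit space for some set of digits.
\item For some compatible metric, $\KKK(X)$ is a well-covering digit space with binary digits of Lipschitz constant at most $1/2$, and Cauchy names can be translated continuously into trees.
\item $X$ is metrisable, and it is locally connected or has infinitely many components.
\end{enumerate}
They hold whenever $X$ is a topological digit space, of any arity. In that case every $\KKK^n(X)$ with $n\ge1$ has the properties in~(2).
\end{theorem}
\begin{proof}
Clearly (2) implies~(1). Assume~(1). Then $\KKK(X)$ is metrisable, and so is $X$, which embeds in it. If $X$ has finitely many components, so has $\KKK(X)$, by the decomposition in the proof of Theorem~\ref{thm-lc}. Then $\KKK(X)$ is locally connected by Lemma~\ref{lem-finite}, and $X$ is locally connected by Lemma~\ref{lem-mod}. This proves~(3).

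Assume~(3). Fix a metric, a dense sequence and finite $2^{-n}$-nets in $X$. Fix also a connectivity modulus or, if there are infinitely many components, an infinite sequence of disjoint non-empty clopen sets. Relative to an oracle coding these countably many data, $X$ is computably compact and tame. The proofs of Theorems~\ref{thm-split} and~\ref{thm-lc} hold verbatim relative to any oracle, and oracle computations are continuous. This gives~(2).

Finally, a topological digit space satisfies~(3) by Lemma~\ref{lem-finite}. The last assertion follows by induction on $n$.
\end{proof}

\section{Conclusion}

Passing from streams to trees is necessary in order to represent compact sets by contractions. The results above show that no further extension of the framework is needed at higher orders. Up to a change of metric, digit spaces with binary digits are closed under the hyperspace construction. The equivalence with Type-Two Theory of Effectivity persists through all iterations that start from an adequate space with unary digits or with finitely many components.

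One effective case is not settled here. Let $X$ be an adequate digit space with multi-ary digits and infinitely many components. Theorem~\ref{thm-main} covers $\KKK(X^2)$ and all $\KKK^n(X)$ with $n\ge2$. For $\KKK(X)$ itself, Theorem~\ref{thm-top} provides binary digits, but we have shown them to be computable only when $X$ splits effectively. We do not know whether this hypothesis can be omitted. Moreover, our digits are obtained by searches, and we give no complexity bounds. Explicit digits for $\KKK^2(\II)$ would be of interest for program extraction.

\end{document}
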